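\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bfM}{{\bf M}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Returns until a hazard]{A short proof of the geometric law\\
for returns until a hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kifer and Yang estimated, for a $\phi$-mixing shift, the total variation
distance between a geometric distribution and the law of the number of visits
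to a set $U$ before the first visit to a set $V$. We give a short elementary
proof of their theorem, with a sharper bound. Invariance of the measure gives
an exact recursion for this number of visits, and one application of the mixing
inequality shows that it is close to the recursion of the geometric law.
No Poisson approximation is involved. The limit theorem for typical cylinders
follows with no assumption on the rate of mixing or on the entropy, and the
argument applies also to metric balls.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Consider independent identically distributed trials $X_0,X_1,\dots$ and two
disjoint sets of outcomes $U$ and $V$ with probabilities $u,v>0$. Let $N$ be the
number of trials falling in $U$ before the first one falling in $V$, the
``hazard''. Conditioning on $X_0$ gives
\[
P\{N=k\}=v\,\bbI_{\{k=0\}}+uP\{N=k-1\}+(1-u-v)P\{N=k\},
\]
where $\bbI$ denotes an indicator. After the last term is cancelled against
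the left hand side, this becomes
\begin{equation}\label{iid}
P\{N=k\}=\rho\,\bbI_{\{k=0\}}+(1-\rho)P\{N=k-1\},\qquad\rho=\frac v{u+v},
\end{equation}
and so $N$ is geometric with the parameter $\rho$.

Kifer and Rapaport \cite{KR} obtained geometric limit laws for such counts, and
for their multiple recurrence versions, under $\psi$-mixing. Kifer and Yang
\cite{KY} treated $\phi$-mixing shifts. Their main theorem is an explicit total
variation estimate for arbitrary disjoint unions of cylinders $U$ and $V$. To
prove it they stop the process at a finite time, compare all the indicators of
visits up to that time with independent ones by the Chen--Stein theorem of
Arratia, Goldstein and Gordon \cite{AGG}, and compute the law of the count in
the independent model. The comparison requires estimates of pair correlations
and a lemma which decouples the present from the past and the future together.
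Kifer \cite{Ki} extended the same scheme to arrays. P\`ene and Saussol \cite{PS2}
deduced the geometric limit, without an error estimate, from convergence of the
marked point process of visits to a Poisson process.

In this paper we show that the computation leading to \eqref{iid} already
proves the theorem of Kifer and Yang. The cancellation in it needs only
stationarity: $N$ and its shift $N\circ T$ have the same law and coincide outside
$U\cup V$, so they have the same law on $U\cup V$. What remains is to check that
conditioning on $U$ or on $V$ changes the law of $N\circ T$ only a little, and
this is the kind of statement that $\phi$-mixing provides. The whole proof
consists of Lemma \ref{lem} and Section \ref{sec4}, and it relies on no outside
results.

Two earlier ideas lie behind the argument. The principle that a limit law for
rare events follows once the conditional and the stationary distributions are
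close is due, for exponential hitting times, to Hirata, Saussol and Vaienti
\cite{HSV}; see also \cite{HLV} and, for processes of times and positions,
\cite{Zw}. The use of a perturbed form of \eqref{iid} to bound the distance to
the geometric law is the dual form of Stein's method for that law, see
\cite{Pe,PRR}. What we add is the identity \eqref{balance} and its consequence
\eqref{key}. The treatment of overlaps by means of the sets $T^rU$ and $T^rV$
is taken from \cite{KY}.

Section \ref{sec2} contains the statements. In Section \ref{sec3} we prove the
basic lemma and deduce the limit law for cylinders from the main theorem, which
is proved in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} apply the same
lemma to balls, and Section \ref{sec7} mentions examples. We do not revisit the
passage to suspensions in \cite{KY}. Results of \cite{KY} are numbered as in its
arXiv version.

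\section{Preliminaries and main results}\label{sec2}

\subsection{Symbolic setup}
Let $\cA$ be a finite or countable alphabet with at least two letters, let
$\bbN=\{0,1,\dots\}$, and let $T$ be the left shift on $\Om=\cA^\bbN$ with the
product $\sigma$-algebra $\cF$. We fix a $T$-invariant probability $P$ which gives
positive mass to each 1-cylinder $[a]$, and write $P_\Gamma=P(\,\cdot\,|\Gamma)$.
Let $\cF_{i,j}$ be generated by the coordinates $\om_k$, $k\in\bbN$, with
$i\le k\le j$. For an integer $k$ put
\begin{equation}\label{phi}
\phi(k)=\sup\big\{|P_\Gamma(\Delta)-P(\Delta)|:\ i\ge0,\ \Gamma\in\cF_{0,i},\
P(\Gamma)>0,\ \Delta\in\cF_{i+k,\infty}\big\}.
\end{equation}
This function is nonincreasing, and $P$ is $\phi$-mixing if $\phi(k)\to0$ as
$k\to\infty$. Taking $\Gamma=\Delta=[a]$ with $P([a])\le1/2$ we see that
\begin{equation}\label{half}
\phi(k)\ge1/2\quad\text{for }k\le0.
\end{equation}
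(The convention $\phi(k)=1$ for $k\le0$ would only enlarge the bounds below.)

For measurable sets $U$ and $V$ define
\[
\tau_V(\om)=\inf\{k\ge1:\,T^k\om\in V\},\qquad
\Sigma_{U,V}=\sum_{k=0}^{\tau_V-1}\bbI_U\circ T^k .
\]
If $U\in\cF_{0,n-1}$ and $V\in\cF_{0,m-1}$ are nonempty and disjoint, set
\[
\kappa_{U,V}=\min\{k\ge1:\,(U\cup V)\cap T^{-k}(U\cup V)\ne\emptyset\}.
\]
This is the number written as $\min\{\pi(U,V),\pi(U),\pi(V)\}$ in \cite{KY}.
We write $n\vee m$ and $n\wedge m$ for the maximum and the minimum, $\cL(Y)$ for
the law of $Y$, and $\Geo(\rho)$ for the law with masses $\rho(1-\rho)^k$,
$k\in\bbN$. For laws on a countable set,
\[
d_{TV}(\nu,\nu')=\sup_G\big(\nu(G)-\nu'(G)\big)=\tfrac12\sum_k|\nu(k)-\nu'(k)|.
\]

\begin{theorem}\label{main}
Let $n,m\ge1$ and let $U\in\cF_{0,n-1}$ and $V\in\cF_{0,m-1}$ be disjoint sets of
positive probability. For an integer $0\le r<n\wedge m$ put $U_r=T^rU$,
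$V_r=T^rV$, and let
\[
D=d_{TV}\Big(\cL(\Sigma_{U,V}),\,\Geo\Big(\frac{P(V)}{P(U)+P(V)}\Big)\Big).
\]
Then
\begin{equation}\label{new}
D\le P(U)+3r\big(P(U_r)+P(V_r)\big)+3\phi(\kappa_{U,V}+r+1-n\vee m).
\end{equation}
Consequently, for all integers $M,R\ge1$,
\begin{equation}\label{old}
\begin{split}
D\le{}&2(1-P(V))^{M+1}+2P(U)+12MR(P(U)+P(V))^2\\
&+12M\phi(R-n\vee m)\\
&+16MR(P(U)+P(V))\big(P(U_r)+P(V_r)+\phi(\kappa_{U,V}+r-n\vee m)\big).
\end{split}
\end{equation}
\end{theorem}

Inequality \eqref{old} is Theorem 2.1 of \cite{KY}, with its outer factor $2$
multiplied out. Nothing is lost by excluding null sets: if $P(V)=0$ the right
hand side of \eqref{old} exceeds $1$, and if $P(U)=0<P(V)$ both laws are the unit
mass at $0$.

Let $A_n^\xi=[\xi_0,\dots,\xi_{n-1}]$ be the $n$-cylinder containing $\xi\in\Om$.
The next statement is Corollary 2.2 of \cite{KY} without its assumptions of
exponential mixing and finite entropy. A version for summable $\phi$ and sets of
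comparable probabilities appears in \cite{Ki}.

\begin{corollary}\label{cor}
Let $P$ be $\phi$-mixing and let $m=m(n)$ be positive integers with $m(n)/n\to1$.
Then for $P\times P$-almost all $(\xi,\eta)$,
\[
\lim_{n\to\infty}d_{TV}\Big(\cL(\Sigma_{A_n^\xi,A_m^\eta}),\,
\Geo\Big(\frac{P(A_m^\eta)}{P(A_n^\xi)+P(A_m^\eta)}\Big)\Big)=0.
\]
If also $P(A_n^\xi)/P(A_m^\eta)\to\lambda<\infty$, then
$\cL(\Sigma_{A_n^\xi,A_m^\eta})\to\Geo((1+\lambda)^{-1})$ in total variation.
\end{corollary}

\subsection{Metric setup}
Now let $T$ be a Borel map of a compact metric space $\bfM$ preserving a
probability $\mu$. Let $\cA$ be a countable Borel partition,
$\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$, and let $B_r(x)$ denote an open ball. We
assume that the following hold with some $C,p,\beta,d,a>0$, $c\in(0,1)$ and
$b\in\mathbb R$.
\begin{itemize}
\item[\bf A1.] All elements of $\cA^n$ have diameter at most $Cn^{-p}$.
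\item[\bf A2.] If $n,k\ge1$, $\Gamma$ is a union of elements of $\cA^n$ and
$\Delta$ is a Borel set, then
$|\mu(\Gamma\cap T^{-n-k}\Delta)-\mu(\Gamma)\mu(\Delta)|\le Ck^{-\beta}\mu(\Gamma)$.
\item[\bf A3.] For almost all $x$, $\log\mu(B_r(x))/\log r\to d$ as $r\to0$.
\item[\bf A4.] For almost all $x$, all small $r$ and $0<\delta\le cr$,
\[
\mu(B_{r+\delta}(x)\setminus B_{r-\delta}(x))\le C\delta^ar^{-b}\mu(B_r(x)).
\]
\item[\bf A5.] For each Borel set $H$ and almost all $x\in H$,
$\mu_{B_r(x)}(H)\to1$ as $r\to0$.
\end{itemize}
Conditions A1--A4 are those of \cite{KY}, where $\delta\le cr$ is written as
$\delta\ll r$. Condition A5 is the Lebesgue density theorem for $\mu$. It is not
listed in \cite{KY} but is used in the proof of Proposition 6.5 there. It is
automatic, by Besicovitch's theorem, when $\bfM$ lies in a Euclidean space or a
Riemannian manifold.

\begin{theorem}\label{balls}
Assume A1--A5 with $p>b/(ad)$. Then for $\mu\times\mu$-almost all $(x,y)$,
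\[
\lim_{r\to0}d_{TV}\Big(\cL(\Sigma_{B_r(x),B_r(y)}),\,
\Geo\Big(\frac{\mu(B_r(y))}{\mu(B_r(x))+\mu(B_r(y))}\Big)\Big)=0.
\]
\end{theorem}

Theorem 2.5 of \cite{KY} gives this conclusion when $\beta>1$, $p>(d+b)/(ad)$
and the parameter of the geometric law has a limit in $(0,1)$.

\section{An auxiliary lemma and Corollary \ref{cor}}\label{sec3}

The lemma below holds for any measure preserving map $T$ of a probability space
$(\Om,\cF,P)$. Let $U$ and $V$ be disjoint sets of positive probability,
$W=U\cup V$ and $\rho=P(V)/P(W)$. Put
\[
N(\om)=\#\{k\ge0:\ T^k\om\in U\text{ and }T^j\om\notin V\text{ for }0\le j<k\}
\in\bbN\cup\{\infty\}.
\]
Then $\Sigma_{U,V}=\bbI_U+N\circ T$, and
\begin{equation}\label{step}
N=0\ \text{ on }V,\qquad N=1+N\circ T\ \text{ on }U,\qquad
N=N\circ T\ \text{ outside }W.
\end{equation}
Denote by $\nu$, $\nu_U$ and $\nu_V$ the laws of $N\circ T$ under $P$, $P_U$ and
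$P_V$. By invariance, $\nu$ is also the law of $N$.

\begin{lemma}\label{lem}
We have
\[
d_{TV}(\cL(\Sigma_{U,V}),\Geo(\rho))\le P(U)+2d_{TV}(\nu_U,\nu)+d_{TV}(\nu_V,\nu).
\]
\end{lemma}

\begin{proof}
Let $k\in\bbN\cup\{\infty\}$, with the conventions that $\infty-1=\infty$ and that
all laws vanish at $-1$. The events $\{N=k\}$ and $\{N\circ T=k\}$ have equal
probabilities and coincide outside $W$. Hence their intersections with $W$ have
equal probabilities. Dividing by $P(W)$ and using \eqref{step} we get
\begin{equation}\label{balance}
\rho\,\bbI_{\{k=0\}}+(1-\rho)\nu_U(k-1)=(1-\rho)\nu_U(k)+\rho\,\nu_V(k).
\end{equation}
The law $g=\Geo(\rho)$ satisfies $\rho\,\bbI_{\{k=0\}}+(1-\rho)g(k-1)=g(k)$.
Subtracting and rearranging,
\[
(\nu_U-g)(k)=(1-\rho)(\nu_U-g)(k-1)+\rho\,(\nu_U-\nu_V)(k).
\]
Summing the absolute values over $k$ gives
$d_{TV}(\nu_U,g)\le(1-\rho)d_{TV}(\nu_U,g)+\rho\,d_{TV}(\nu_U,\nu_V)$, that is,
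\begin{equation}\label{key}
d_{TV}(\nu_U,g)\le d_{TV}(\nu_U,\nu_V).
\end{equation}
By the triangle inequality,
$d_{TV}(\nu,g)\le2d_{TV}(\nu_U,\nu)+d_{TV}(\nu_V,\nu)$. Finally,
$\Sigma_{U,V}=N\circ T$ outside $U$, and so $d_{TV}(\cL(\Sigma_{U,V}),\nu)\le P(U)$.
\end{proof}

We now derive the corollary from \eqref{new}. This argument, which adapts Lemmas
3.1 and 3.2 of \cite{KY}, plays no part in the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $k_0\ge1$ with $\theta=\sup_aP([a])+\phi(k_0)<1$. Conditionally on the
coordinates with indices at most $i-k_0$, the coordinate $\om_i$ takes any given
value with probability at most $\theta$. Applying this to every $k_0$-th
coordinate of a block of length $h$, we find that for all $\xi\in\Om$ and $k\ge k_0$,
\begin{equation}\label{cyl}
P(A_h^\xi)\le\theta^{h/k_0},\qquad
P\{\om:\,\om_{k+j}=\om_j\text{ for }0\le j<h\}\le\theta^{h/k_0}.
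\end{equation}
In particular $P$ has no atoms, and the countable set of periodic points is null.
So for almost all $(\xi,\eta)$ we have $\xi\ne\eta$ and $T^k\zeta\ne\zeta'$
whenever $k\ge1$ and $\zeta,\zeta'\in\{\xi,\eta\}$. Almost surely, then, the sets
$U=A_n^\xi$ and $V=A_m^\eta$ are disjoint for large $n$, and they have positive
probabilities.

Let $h=\lfloor n/4\rfloor$, and let $E_{n,k}$ be the event that $T^k\zeta$ and
$\zeta'$ have the same first $h$ letters for some $\zeta,\zeta'\in\{\xi,\eta\}$.
For $1\le k<k_0$ we have just seen that almost surely it occurs for only finitely
many $n$. For $k\ge k_0$ its probability is at most $4\theta^{h/k_0}$, by
\eqref{cyl} and the independence of $\xi$ and $\eta$. By the Borel--Cantelli
lemma, almost surely none of $E_{n,1},\dots,E_{n,n}$ occurs when $n$ is large, and
then $\kappa_{U,V}>n\wedge m-h$.

Take $r=n\wedge m-h$. The cylinders $U_r$ and $V_r$ have length at least $h$, and
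$\kappa_{U,V}+r-n\vee m\ge n/2-o(n)$. Thus all terms on the right of \eqref{new}
tend to zero. The last assertion follows since $\Geo(\rho)$ is continuous in
$\rho\in(0,1]$ in total variation.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We keep the notation of Lemma \ref{lem} and put
\[
\kappa=\kappa_{U,V},\qquad s=\kappa+r,\qquad B=\bigcup_{j=1}^rT^jW .
\]
For $j\le r$ the set $T^jW$ is a union of cylinders contained in
$T^{-(r-j)}(U_r\cup V_r)$. Therefore $P(B)\le r(P(U_r)+P(V_r))$.

Suppose that $\om\in W$ and $T^s\om\notin B$. Then $T^k\om\notin W$ for
$1\le k<s$. For $k<\kappa$ this is the definition of $\kappa$, while for
$\kappa\le k<s$ a visit $T^k\om\in W$ would give $T^s\om\in T^{s-k}W\subset B$.
Hence $N(T\om)=N(T^s\om)$ by \eqref{step}. It follows that for every set $G$ of
values,
\[
W\cap\{N\circ T\in G\}\subset T^{-s}\big(\{N\in G\}\cup B\big).
\]
The set on the right belongs to $\cF_{s,\infty}$ and has probability at most
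$\nu(G)+P(B)$, whereas $U,V\in\cF_{0,(n\vee m)-1}$. So by \eqref{phi}, for $A=U$
and for $A=V$,
\[
\nu_A(G)-\nu(G)\le P(B)+\phi(s+1-n\vee m).
\]
Taking the supremum over $G$ and applying Lemma \ref{lem} we obtain \eqref{new}.

To deduce \eqref{old} we may assume that its right hand side is less than $1$.
Its first term and Bernoulli's inequality then give $(M+1)P(V)>1/2$, and so
$MP(V)>1/4$. Its fourth term and \eqref{half} give $R>n\vee m>r$. Hence
\[
16MR(P(U)+P(V))>4R>3(r\vee1).
\]
Since $\phi$ is nonincreasing, the right hand side of \eqref{old} is at least that
of \eqref{new}. \qed

\begin{remark}
The bound \eqref{new} contains no time horizon $M$, and it does not deteriorate
when $P(U)$ and $P(V)$ are of different orders, because $\rho$ cancels in
\eqref{key}. The mixing inequality is applied to a single event instead of being
summed over time, which is why Corollary \ref{cor} needs no rate of mixing.
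\end{remark}

\section{Short returns to balls}\label{sec5}

Here and in the next section the assumptions of Theorem \ref{balls} are in force.
Note first that $b\ge a$. Indeed, for a typical $x$, small $r_0$ and
$r_j=(1-c)^jr_0$, condition A4 gives
$\mu(B_{r_{j+1}}(x))\ge(1-Cc^ar_j^{a-b})\mu(B_{r_j}(x))$. If $b<a$, the product of
these factors is positive, so $x$ is an atom, contrary to A3. Now fix
$\sigma,\alpha,d'$ with
\[
\frac b{ap}<\sigma<\frac1\alpha<d'<d .
\]
Then $p\sigma>1$, $\alpha<p$ and $\alpha d'>1$. The following lemma combines a
recurrence estimate of the kind proved in \cite{RS} with the density point
argument of \cite{PS1}, as is done in Section 6 of \cite{KY}. We prove it
directly.

\begin{lemma}\label{short}
Let $U=B_r(x)$, $V=B_r(y)$, $W=U\cup V$ and $n=\lfloor r^{-\sigma}\rfloor$. For
$\mu\times\mu$-almost all $(x,y)$, both $\mu_U\{\tau_W<2n\}$ and
$\mu_V\{\tau_W<2n\}$ tend to $0$ as $r\to0$.
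\end{lemma}

\begin{proof}
By A3, the closed sets $D_i=\{z:\,\mu(B_t(z))\le it^{d'}\text{ for all }t>0\}$,
$i\ge1$, cover almost all of $\bfM$. Fix $y$ in one of them. We claim that for
almost all $z$,
\begin{equation}\label{slow}
f(z)=\inf_{k\ge1}k^\alpha\dist(T^kz,\{y,z\})>0 .
\end{equation}
For the distance to $y$ this follows from the Borel--Cantelli lemma, since
$\mu\{y\}=0$ and $\sum_k\mu(B_{k^{-\alpha}}(y))<\infty$. For the distance to $z$, let
\[
E_K=\{z:\,\dist(T^kz,z)<K^{-\alpha}\text{ for some }2K\le k<4K\}.
\]
If $K$ is large and $A\in\cA^K$ contains a point $z_A\in D_i$, then by A1,
\[
A\cap E_K\subset A\cap T^{-2K}\bigcup_{j=0}^{2K-1}T^{-j}B_{2K^{-\alpha}}(z_A).
\]
Applying A2 and summing over such $A$, we get
$\mu(D_i\cap E_K)\le2Ki(2K^{-\alpha})^{d'}+CK^{-\beta}$. This is summable over
$K=2,4,8,\dots$, so for almost all $z$ we have $\dist(T^kz,z)\ge k^{-\alpha}$ for
all large $k$. Such a point is not periodic, and \eqref{slow} follows.

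By A5, almost every $x$ is a density point of $H=\{f>1/l\}$ for some integer
$l\ge1$. If $z\in U\cap H$, $k\ge1$ and $T^kz\in W$, then $k^{-\alpha}/l<2r$. As
$1/\alpha>\sigma$, this forces $k\ge2n$ when $r$ is small. Therefore
$\mu_U\{\tau_W<2n\}\le1-\mu_U(H)\to0$.

The quantity $\mu_U\{\tau_W<2n\}$ is measurable in $(x,y)$ and left continuous in
$r$, so the set of pairs for which it tends to zero is measurable. Fubini's theorem
and the symmetry between $x$ and $y$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{balls}}\label{sec6}

Take a typical pair $x\ne y$ and a small $r$, so that the balls $U$ and $V$ of
Lemma \ref{short} are disjoint and have positive measure. We use Lemma \ref{lem}
with $P=\mu$. Let $U^-$ be the union of the elements of $\cA^n$ contained in $U$.
By A1 it contains $B_{r-\delta}(x)$, where $\delta=Cn^{-p}=O(r^{p\sigma})=o(r)$.
Hence $\mu_U(U\setminus U^-)=O(r^{ap\sigma-b})\to0$ by A4.

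By \eqref{step}, $N\circ T=N\circ T^{2n}$ on $\{\tau_W\ge2n\}$. Applying A2 to
$U^-\cap T^{-2n}\{N\in G\}$ we obtain, for every $G$,
\[
\nu_U(G)-\nu(G)\le\mu_U\{\tau_W<2n\}+\mu_U(U\setminus U^-)+Cn^{-\beta}.
\]
So $d_{TV}(\nu_U,\nu)\to0$ by Lemma \ref{short}, and in the same way
$d_{TV}(\nu_V,\nu)\to0$. Since $\mu(U)\to0$, Lemma \ref{lem} yields the
theorem. \qed

\section{Applications}\label{sec7}

Section 9 of \cite{KY} discusses several $\phi$-mixing systems, among them mixing
Gibbs--Markov maps and ergodic aperiodic Markov chains on a countable set which
satisfy the Doeblin condition. Corollary \ref{cor} gives the geometric law for
typical pairs of cylinders in these systems also when the defining partition has
infinite entropy.

\end{document}
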